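\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\title[Non-compactness for constant $Q$-curvature]{A short proof of non-compactness for the constant $Q$-curvature problem in dimensions $n\ge 25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Zhao proved that for every $n\ge25$ there is a smooth metric on $\Sn$, not conformally flat, for which the positive solutions of the constant $Q$-curvature equation are unbounded. We give a short, self-contained proof of their full theorem. We use a perturbation that is transverse and traceless for all round metrics centred on a fixed line. The problem then has two parameters, needs no corrected bubble, and is governed by the scalar Laplacian. A single numerical inequality remains. A beta integral reduces it, for all $n\geq25$, to a small table that can be checked by hand.
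\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a metric on $\Sn$, $n\ge5$, with scalar curvature $R$ and trace-free Ricci tensor $E$. Put $\nu=\frac{n-4}2$ and $p=\frac{n+4}{n-4}$. The $Q$-curvature and the Paneitz operator are
\begin{gather}
Q_g=-\frac{\Delta_gR}{2(n-1)}+\frac{(n^2-4)R^2}{8n(n-1)^2}-\frac{2|E|_g^2}{(n-2)^2},\label{Q}\\
P_gu=\Delta_g^2u-\Div_g\Big[\Big(\frac{(n-2)^2+4}{2(n-1)(n-2)}Rg-\frac4{n-2}\Ric\Big)\nabla u\Big]+\nu Q_gu.\notag
\end{gather}
If $\hat g=u^{4/(n-4)}g$, then
\begin{equation}\label{cov}
P_g(u\varphi)=u^pP_{\hat g}\varphi,\qquad\text{and in particular}\qquad P_gu=\nu Q_{\hat g}u^p .
\end{equation}
Let $\cE_g(u)=\|u\|_{L^{p+1}(g)}^{-2}\int uP_gu\,dV_g$, and let $P(\Sn)$ be its infimum over $u>0$ when $g$ is round.

\begin{theorem}[Wei--Zhao \cite{WZ}]
Let $n\ge25$. There are a $C^\infty$ metric $g$ on $\Sn$ and smooth positive functions $u_k$ such that
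\begin{enumerate}
\item[(i)] $g$ is not conformally flat;
\item[(ii)] $P_gu_k=\frac{n-4}2u_k^{p}$ for all $k$;
\item[(iii)] $\cE_g(u_k)<P(\Sn)$ for all $k$, and $\cE_g(u_k)\to P(\Sn)$;
\item[(iv)] $\sup_{\Sn}u_k\to\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The analogue for the Yamabe equation is due to Brendle \cite{B} for $n\ge52$ and to Brendle and Marques \cite{BM} for $25\le n\le51$. The bound $25$ in the theorem is sharp: Gong, Kim and Wei \cite{GKW1} proved compactness for $5\le n\le24$, outside the round conformal class, under natural positivity hypotheses.

Wei and Zhao follow the scheme of \cite{B,BM}. They perturb the flat metric by small copies of $f(|x|^2)W_{iajb}x_ax_b$, where $W$ is an algebraic Weyl tensor and $f$ is a quartic polynomial. They expand the Paneitz energy term by term, develop a linear theory in weighted $L^\infty$ spaces, correct the bubble, and compute the Hessian of the reduced energy in $n+1$ variables. They then verify five conditions with \emph{Mathematica}, using polynomials in $n$ of degree as high as $17$.

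The most conceptual approach that we know is the recent work of Gong, Kim and Wei \cite{GKW2} on operators of arbitrary order. They identify the reduced energy of a centred bubble with the second variation of total $Q$-curvature in a transverse-traceless direction. They also show that it suffices for the scale derivative of this quadratic form to be indefinite, since a saddle point can be used in place of a minimum. Their argument keeps all $n$ translation parameters and hence the correction to the bubble, and the signs come from polynomial certificates in the dimension. It uses cubic $f$, which, as they point out, does not reach $n=25$ at order four. For the theorem above they refer to \cite{WZ}.

\subsection*{What is new}
The statement is that of Wei and Zhao; our contribution is the proof. It rests on three simplifications.
\begin{enumerate}
\item The whole perturbation, cut-offs included, is a scalar function times one explicit tensor, and it is transverse-traceless for \emph{every} round metric centred on the $x_n$-axis. A reflection confines the bubble to that axis. So there are only two parameters, and the first-order error vanishes identically. No corrected bubble is needed, and the remainders are handled by dominated convergence.
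\item For such perturbations the second-order term of $Q$ is given pointwise by the scalar Laplacian and gradient of the matrix entries (Lemma~\ref{curv}). This is the only curvature expansion. No Hessian of the reduced energy is evaluated (Lemma~\ref{rect}).
\item A beta integral compares different dimensions. As a result one integer vector, $(25,-90,90,-25,1)$, proves the required inequality for all $n\ge25$ (Lemma~\ref{sign}). The arithmetic consists of ten sums of nine terms each.
\end{enumerate}

Several ideas are borrowed. The polynomial ansatz, the adjustment of its constant term and the gluing come from \cite{B,BM,WZ}. The transverse-traceless viewpoint and the principle that indefiniteness suffices are in \cite{GKW2}. For the Yamabe equation, Gong, Li and Matos \cite{GLM} use saddle points, and Weyl tensors with no component along the line of concentration. That tensor modes on a warped product obey a scalar equation is familiar from cosmology \cite{FP}. Positivity comes from the maximum principle of Gursky and Malchiodi \cite{GM}, whose short proof we include.

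Besides \eqref{cov} and textbook Riemannian geometry and elliptic theory, we use three classical facts.
\begin{itemize}
\item \emph{The sharp Sobolev inequality} \cite{L,Be}: on the round sphere, $P(\Sn)$ is attained by the constants.
\item \emph{Kuiper's theorem} \cite{K}: a closed, simply connected, locally conformally flat manifold is conformally diffeomorphic to the round sphere.
\item \emph{The Poincar\'e--Miranda theorem}: a continuous map $(F_1,F_2)$ from a closed rectangle to $\R^2$ has a zero if each $F_i$ has opposite signs on the two sides where the $i$th coordinate is constant.
\end{itemize}
From now on $n\ge25$; in particular $1<p<2$.

\section{Axial perturbations}

Write $x=(x',x_n)\in\R^n$. For $z=(s,\lambda)\in\R\times(0,\infty)$ put
\[
b_z(x)=\frac{\lambda^2+|x-se_n|^2}{2\lambda},\qquad g_z=b_z^{-2}dx^2,\qquad U_z=b_z^{-\nu},
\]
and let $z_0=(0,1)$. Each $g_z$ is the unit round metric in a stereographic chart, with volume form $dV_z=U_z^{p+1}dx$. By \eqref{Q} and \eqref{cov},
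\[
\Delta^2U_z=cU_z^p,\qquad c=\nu\, n(n^2-4)/8 .
\]
Let $\Delta_z$ be the \emph{scalar} Laplacian of $g_z$. We apply it to a matrix-valued function $h$ entry by entry. Matrix norms are Euclidean, and $|dh|_z^2=b_z^2|\partial h|^2$.

Consider the rotation fields $X=(-x_2,x_1,0,\dots,0)$ and $Y=(0,0,-x_4,x_3,0,\dots,0)$, and set
\[
H_{ij}=X_iY_j+Y_iX_j .
\]
The entries of $H$ are homogeneous harmonic quadratics independent of $x_n$. Call $h$ \emph{axial} if $h=\varphi H$, where $\varphi$ is smooth and depends only on $|x'|$ and $x_n$. The fields $X$ and $Y$ are divergence-free and orthogonal, each is constant along the other, and both annihilate $\varphi$ and $b_z$. Hence an axial $h$ satisfies
\begin{equation}\label{TT}
\tr h=0,\qquad \partial_ih_{ij}=0,\qquad h\nabla b_z=0\quad\text{for every }z .
\end{equation}
Moreover, the reflection $(x',x_n)\mapsto(-x',x_n)$ preserves $X$, $Y$ and $\varphi$. It is therefore an isometry of the metric $e^h$ (the matrix exponential).

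\begin{lemma}\label{curv}
Let $h$ be axial, $\kappa=\frac{(n-2)^3(n+2)}{8(n-1)}$ and $c_1=\frac{n-4}{4(n-2)^2}$. As $t\to0$, locally uniformly in $(x,z)$,
\[
(P_{e^{th}}-\Delta^2)U_z=-c_1t^2\Big(|\Delta_zh|^2+\kappa|dh|_z^2-\frac{(n-2)^2}{4(n-1)}\Delta_z|dh|_z^2\Big)U_z^p+O(t^3).
\]
\end{lemma}

\begin{proof}
All expansions below are Taylor expansions of smooth functions of $(t,x,z)$, so they may be differentiated in $x$. Let $g=e^{th}$. Since $\det g=1$, we have $\Gamma^i_{ij}=0$ and $g^{ij}\Gamma_{ij}^k=-\partial_ig^{ik}$, whence
\[
\Ric_{ij}=\partial_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk},\qquad
R=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Insert $\Gamma^k_{ij}=\frac t2(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij})+O(t^2)$ and use $\partial_ih_{ij}=0$. Up to $O(t^3)$, the two terms of $R$ are $-\frac{t^2}2\partial_jh_{ik}\partial_ih_{jk}$ and $\frac{t^2}2\partial_jh_{ik}\partial_ih_{jk}-\frac{t^2}4|\partial h|^2$. Thus
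\[
E=-\tfrac t2\Delta h+O(t^2),\qquad R=-\tfrac{t^2}4|\partial h|^2+O(t^3).
\]

Let $b=b_z$. By \eqref{TT}, the $g$-gradient of $b$ is $V=(x-se_n)/\lambda$ for every $t$. So $|db|_g$ and $\Delta_gb$ do not depend on $t$, and
\[
\nabla_g^2b=\tfrac12\mathcal L_Vg=\lambda^{-1}g+\tfrac12V^k\partial_kg .
\]
The last term is trace-free because $\det g=1$. The conformal change formulas for $\hat g=b^{-2}g$ now give
\begin{align*}
\hat R&=b^2R+2(n-1)b\Delta_gb-n(n-1)|db|_g^2=n(n-1)-\tfrac{t^2}4|dh|_z^2+O(t^3),\\
\hat E&=E+\tfrac{n-2}{2b}V^k\partial_kg=-\tfrac t2b^{-2}\Delta_zh+O(t^2),
\end{align*}
where we used $\Delta_z=b^2\Delta-(n-2)bV^k\partial_k$. In particular $|\hat E|_{\hat g}^2=\frac{t^2}4|\Delta_zh|^2+O(t^3)$. Substitute these in \eqref{Q} and use $P_gU_z=\nu Q_{\hat g}U_z^p$.
\end{proof}

\section{The reduced energy}

For a real polynomial $f$ of degree at most $4$, let $H_f=f(|x|^2)H$ and
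\[
G_f(z)=\int_{\R^n}\big(|\Delta_zH_f|^2+\kappa|dH_f|_z^2\big)\,dV_z .
\]
The integrand is $O(|x|^{24-2n})\,dx$ at infinity, so the integral converges. The same integral at $z=z_0$ defines a quadratic form $\|\cdot\|_*^2$ on all matrix polynomials of degree at most $10$; denote its bilinear form by $\langle\cdot,\cdot\rangle_*$. A change of variables gives
\begin{equation}\label{G}
G_f(s,\lambda)=\|H_f(se_n+\lambda\,\cdot)\|_*^2 .
\end{equation}
So $G_f$ is a polynomial in $s$, $\lambda$ and the coefficients of $f$. It is even in $s$, and it is positive for $\lambda>0$ if $f\neq0$.

\begin{lemma}\label{sign}
There is an $f$ with $\partial_\lambda G_f(z_0)<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a $5\times5$ matrix.}
Write $x=e^t\omega$ with $|\omega|=1$, so that $g_{z_0}=\sech^2t\,(dt^2+d\omega^2)$. If $f(\rho)=\sum_{i=1}^5f_i\rho^{i-1}$, then $H_f(\lambda x)=\psi(t)H(\omega)$ with $\psi=\sum_i f_i\lambda^{2i}e^{2it}$. Since $\Delta_\omega H=-2nH$, the number $G_f(0,\lambda)$ is a fixed positive multiple of
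\[
\int_\R\Big[\big(\psi''-(n-2)\psi'\tanh t-2n\psi\big)^2\sech^{n-4}t+\kappa(\psi'^2+2n\psi^2)\sech^{n-2}t\Big]dt .
\]
Expand the square and integrate the three cross terms by parts, using
\[
(\tanh t\,\sech^{n-4}t)'=(n-3)\sech^{n-2}t-(n-4)\sech^{n-4}t.
\]
There are no boundary terms, as $n-4>20$. The integral becomes
\begin{multline*}
\int_\R\big[\psi''^2+(6n-4)\psi'^2+8n(n-2)\psi^2\big]\sech^{n-4}t\,dt\\
+\int_\R\big[(\kappa-n+2)(\psi'^2+2n\psi^2)-2n(n-4)\psi^2\big]\sech^{n-2}t\,dt .
\end{multline*}
Euler's beta integral gives $\int_\R e^{2lt}\sech^{2\nu}t\,dt=2^{2\nu-1}\Gamma(\nu+l)\Gamma(\nu-l)/\Gamma(2\nu)$. Replacing $\nu$ by $\nu+1$ multiplies this by $\frac{4(\nu^2-l^2)}{(n-3)(n-4)}$. Writing $l=i+j$ from now on, we obtain
\[
G_f(0,\lambda)=C_n\sum_{i,j=1}^5f_if_j\lambda^{2l}\,\Gamma(\nu+l)\Gamma(\nu-l)\,m_{ij},
\]
where $C_n>0$ and
\begin{gather*}
m_{ij}=i^2j^2+\frac{3n-2}2\,ij+\frac{n(n-2)}2+\Big[\gamma\Big(ij+\frac n2\Big)-\theta\Big](\nu^2-l^2),\\
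\gamma=\frac{\kappa-n+2}{(n-3)(n-4)}=\frac{n^3-8n+8}{8(n-1)(n-3)}>\frac n8,\qquad \theta=\frac n{2(n-3)}<0.6 .
\end{gather*}
For $\mu>10$ let $M_\mu$ be the matrix with entries $l\,\Gamma(\mu+l)\Gamma(\mu-l)\,m_{ij}$; the $m_{ij}$ are not changed with $\mu$. We must show that $M_\nu$ is not positive semidefinite.

\smallskip
\emph{Step 2: lowering the parameter.}
For $10<\mu<\nu$, the beta integral also gives
\[
\frac{\Gamma(\mu+l)\Gamma(\mu-l)}{\Gamma(\nu+l)\Gamma(\nu-l)}
=\int_0^1\!\!\int_0^1\Big(\frac \xi\eta\Big)^{l}\,\frac{(\xi\eta)^{\mu-1}\big((1-\xi)(1-\eta)\big)^{\nu-\mu-1}}{\Gamma(\nu-\mu)^2}\,d\xi\,d\eta .
\]
So the value of the quadratic form $M_\mu$ at a vector $(f_i)$ is an integral, against a positive measure, of the values of $M_\nu$ at the vectors $\big((\xi/\eta)^if_i\big)$. It therefore suffices to find a negative value of $M_\mu$ for one $\mu\in(10,\nu]$. We take $\mu=21/2$ if $n=25$, and $\mu=11$ if $n\ge26$.

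\smallskip
\emph{Step 3: a test vector.}
We evaluate $M_\mu$ at $(5^{-i}a_i)$, where
\[
(a_1,\dots,a_5)=(25,-90,90,-25,1).
\]
Let $C_{r,l}=\sum_{i+j=l}(ij)^ra_ia_j$. Let $w_l$ be $5^{-l}\,l\,\Gamma(\mu+l)\Gamma(\mu-l)$ times a convenient positive constant, so that $w_{l+1}/w_l=\frac{(l+1)(\mu+l)}{5l(\mu-l-1)}$. Put
\[
S_r=\sum_lw_lC_{r,l},\qquad T_r=\sum_ll^2w_lC_{r,l},\qquad \beta=\frac{n(n-2)}2-\theta\nu^2>0 .
\]
The value of $M_\mu$ is then a positive multiple of
\[
\Sigma=S_2+\frac{3n-2}2S_1+\beta S_0+\theta T_0+\gamma\Big[\nu^2\Big(S_1+\frac n2S_0\Big)-T_1-\frac n2T_0\Big].
\]
All entries in the following two tables are exact.
\[
\begin{array}{r|rrr|ll}
l&C_{0,l}&C_{1,l}&C_{2,l}&w_l\ (\mu=21/2)&w_l\ (\mu=11)\\\hline
2&625&625&625&71.5&40\\
3&-4500&-9000&-18000&35.75&19.5\\
4&12600&45900&170100&19.8&10.4\\
5&-17450&-102200&-603200&13.05&6.5\\
6&12650&109150&945350&10.788&4.992\\
7&-4680&-55800&-666000&11.8668&4.9504\\
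8&805&12700&200500&18.98688&6.78912\\
9&-50&-1000&-20000&52.688592&14.511744\\
10&1&25&625&456.634464&64.49664
\end{array}
\]
\[
\begin{array}{c|ccccc}
\mu&S_0&S_1&S_2&T_0&T_1\\\hline
21/2&-391.780736&13250.9056&231048.64&31531.8304&731878.912\\
11&-349.92096&4526.976&55754.88&6848.6352&134928.192
\end{array}
\]
If $n=25$, then $\nu^2=110.25$, $\beta>224$ and $\gamma>3.6$. The first four terms of $\Sigma$ add up to less than $650000$, and the square bracket is less than $-200000$. So $\Sigma<0$.

If $n\ge26$, then $S_1+\frac n2S_0\le S_1+13S_0<0$. Dropping negative terms, we get
\[
\Sigma<S_2+T_0+n\big(\tfrac32S_1-\tfrac18T_1\big)<63000-10000\,n<0.\qedhere
\]
\end{proof}

No further computation is needed to obtain a critical point that survives perturbation.

\begin{lemma}\label{rect}
There are $f\neq0$ and a rectangle $\Omega=[-\delta,\delta]\times[1,\lambda_1]$ such that $\partial_sG_f$ has strictly opposite signs on the sides $s=\pm\delta$, and $\partial_\lambda G_f$ has strictly opposite signs on the sides $\lambda=1$ and $\lambda=\lambda_1$.
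\end{lemma}

\begin{proof}
The linear functional $L(f)=\langle\partial_n^2H_f,H\rangle_*$ is not identically zero, because $\partial_n^2(|x|^2H)=2H$. The condition in Lemma~\ref{sign} is open, so some $f$ has both $\partial_\lambda G_f(z_0)<0$ and $L(f)\ne0$. Such an $f$ is not constant. Since $H$ is independent of $x_n$, \eqref{G} gives, for $\tau\in\R$,
\[
G_{f+\tau}(s,\lambda)=G_f(s,\lambda)+2\tau\lambda^2\langle H_f(se_n+\lambda\,\cdot),H\rangle_*+\tau^2\lambda^4\|H\|_*^2 .
\]
Thus $\partial_\lambda G_{f+\tau}(z_0)$ is a quadratic in $\tau$ that has positive leading coefficient and is negative at $\tau=0$. It has two simple real roots. On the other hand, $\partial_s^2G_{f+\tau}(z_0)$ is affine in $\tau$ with slope $2L(f)\ne0$. So it is nonzero at one of the two roots, say $\tau_0$.

The polynomial $G_{f+\tau_0}(0,\lambda)$ is not constant, since it vanishes at $\lambda=0$ and is positive for $\lambda>0$. Hence, for $\tau=\tau_0$ and some $\lambda_1>1$ close to $1$,
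\[
\partial_\lambda G_{f+\tau}(0,\lambda_1)\ne0\qquad\text{and}\qquad \partial_s^2G_{f+\tau}\neq0\ \text{ on }\{0\}\times[1,\lambda_1].
\]
These conditions persist for $\tau$ near $\tau_0$. As the root is simple, we can choose such a $\tau$ for which $\partial_\lambda G_{f+\tau}(0,1)$ and $\partial_\lambda G_{f+\tau}(0,\lambda_1)$ have opposite signs. Finally, $\partial_sG_{f+\tau}(0,\lambda)=0$ by evenness. So $f+\tau$ has the required properties for small $\delta>0$.
\end{proof}

Fix $f$ and $\Omega$ as in Lemma~\ref{rect}. All estimates below are uniform in $z\in\Omega$.

\section{The metric}

Let $\chi$ be a smooth radial function equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. Put
\[
\xi_k=2^{-k}e_n,\qquad \eps_k=2^{-k^2},\qquad \sigma=10+\tfrac14,\qquad t_k=\eps_k^\sigma .
\]
Note that $2\sigma<n-4$. For an integer $k_0\ge3$, to be fixed in Section~\ref{proof}, define
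\[
h=\varphi H,\qquad \varphi(x)=\sum_{k\ge k_0}\eps_k^{1/4}\,\chi\big(2^k(x-\xi_k)\big)\;\eps_k^8f\big(\eps_k^{-2}|x-\xi_k|^2\big).
\]
The terms have disjoint supports, contained in $\{0<|x|<\frac12\}$. Since $\deg f\le4$, the $k$th term has $C^m$ norm at most $C_m2^{mk}\eps_k^{1/4}$, which is summable for every $m$. So $h$ is smooth and axial, it vanishes to infinite order at $0$, and $\|h\|_{C^4}\to0$ as $k_0\to\infty$. The metric
\[
g=b_{z_0}^{-2}e^h
\]
is round outside the unit ball, so it extends smoothly to $\Sn$. This is the metric of the theorem.

We magnify it at $\xi_k$. The tensor $h_k(y)=h(\xi_k+\eps_ky)$ is axial, and
\begin{equation}\label{inner}
h_k=t_kH_f\quad\text{on the ball }|y|\le2^{-k-3}\eps_k^{-1}.
\end{equation}
These balls exhaust $\R^n$. With $\jy=1+|y|$, we claim that
\begin{equation}\label{N}
N_k(y):=\sum_{m=0}^4\jy^m|\partial^mh_k(y)|\le C\min\{1,\,t_k\jy^\sigma\}.
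\end{equation}
On the ball in \eqref{inner}, the bound $Ct_k\jy^\sigma$ is clear. Outside that ball, $x=\xi_k+\eps_ky$ satisfies $|x|\le9\eps_k|y|$, and the same bound follows from $|\partial^mh(x)|\le C|x|^{\sigma-m}$. Finally, $h_k$ is supported in $|y|\le\eps_k^{-1}$, where $t_k\jy^\sigma\le C$. This proves \eqref{N}.

Let $D_k=P_{e^{h_k}}-\Delta^2$. This operator has compactly supported coefficients. It is formally self-adjoint for Lebesgue measure, because $\det e^{h_k}=1$. Write $z=(z^1,z^2)$ and $Z_i=\partial U_z/\partial z^i$, and let $q=\frac{2n}{n+4}$ be the exponent dual to $p+1$.

\begin{lemma}\label{est}
As $k\to\infty$ we have $\|D_kZ_i\|_{L^q}=O(t_k)$, $\|D_kU_z\|_{L^q}=o(t_k)$, and
\[
t_k^{-2}\int U_zD_kU_z\to-c_1G_f(z),\qquad 2t_k^{-2}\int Z_iD_kU_z\to-c_1\partial_{z^i}G_f(z).
\]
\end{lemma}

\begin{proof}
The expression $P_{e^{th_k}}u$ is a finite sum of terms
\[
A(th_k)\,\partial^{m_1}(th_k)\cdots\partial^{m_r}(th_k)\,\partial^{m_0}u,\qquad m_0+\dots+m_r=4,
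\]
with universal smooth coefficients $A$. For $u=U_z$ or $u=Z_i$ we have $|\partial^mu|\le C\jy^{4-n-m}$. Since $N_k\le C$, it follows that $|\partial_t^jP_{e^{th_k}}u|\le CN_k^j\jy^{-n}$ for $j=1,2$ and $0\le t\le1$. For $u=U_z$, the first derivative vanishes at $t=0$ by Lemma~\ref{curv}. Taylor's formula gives
\[
|D_kZ_i|\le CN_k\jy^{-n},\qquad |D_kU_z|\le CN_k^2\jy^{-n}.
\]
As $2\sigma<n-4$, we have $\jy^{\sigma-n}\in L^q$. The two norm estimates now follow from \eqref{N} and dominated convergence, because $N_k$ is bounded and tends to $0$ pointwise.

Next, $t_k^{-2}U_zD_kU_z$ and $t_k^{-2}Z_iD_kU_z$ are bounded by the integrable function $C\jy^{2\sigma+4-2n}$. By \eqref{inner} and Lemma~\ref{curv}, they converge locally uniformly in $(y,z)$. So both integrals converge uniformly on $\Omega$. The first limit is $-c_1G_f$: the term $\Delta_z|dH_f|_z^2$ integrates to zero against $dV_z$, since its flux through the sphere $|y|=r$ is $O(r^{24-n})$. By self-adjointness, the second expression is the $z^i$-derivative of the first. Its uniform limit is therefore $-c_1\partial_{z^i}G_f$.
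\end{proof}

We will solve the equation with right-hand side $cu_+^p$, where $u_+=\max\{u,0\}$. The following known fact shows that this suffices.

\begin{lemma}\label{pos}
Let $g$ be a smooth metric sufficiently $C^4$-close to the round metric. Every nonzero weak solution $u\in H^2(\Sn)$ of $P_gu=cu_+^p$ is smooth and positive.
\end{lemma}

\begin{proof}
For such $g$ we have $R_g>0$ and $Q_g>0$, and $P_g$ is coercive. Fix a finite $r>p+1$. For large $K$, the function $V=cu_+^{p-1}1_{\{u>K\}}$ is small in $L^{n/4}$. By the H\"older, elliptic and Sobolev estimates, $w\mapsto P_g^{-1}(Vw)$ is then a contraction on both $L^{p+1}$ and $L^r$. The function $u-P_g^{-1}(Vu)=P_g^{-1}(cu_+^p1_{\{u\le K\}})$ is bounded, so the Neumann series gives $u\in L^r$. Since $r$ is arbitrary, elliptic regularity gives $u\in C^4$.

We now follow \cite{GM}. Suppose that $t_0:=-\min u\ge0$. For $t>t_0$ we have $u+t>0$ and $P_g(u+t)>0$, so the metric $\hat g_t=(u+t)^{4/(n-4)}g$ has positive $Q$-curvature. The minimum of its scalar curvature cannot be $0$, for \eqref{Q} would give $Q\le0$ at the minimum point. This minimum is positive for large $t$, and hence, by continuity, for all $t>t_0$. By the transformation law of scalar curvature and the convexity of $a\mapsto a^{(n-2)/(n-4)}$, this implies
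\[
\Delta_g(u+t)\le\frac{n-4}{4(n-1)}R_g\,(u+t).
\]
Let $t\downarrow t_0$. The strong maximum principle gives $u\equiv-t_0\le0$. Then $P_gu=0$, so $u=0$, a contradiction. Thus $u>0$, and smoothness follows.
\end{proof}

\section{Proof of the theorem}\label{proof}

\subsection*{The linearized operator}
Let $\dot H^2$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|v\|=\|\Delta v\|_{L^2}$. It embeds in $L^{p+1}$. We identify $\dot H^2$ with its dual, which contains $L^q$. By \eqref{cov}, the map $v\mapsto v/U_z$ is an isomorphism onto $H^2(\Sn)$ that carries $\|v\|^2$ to the quadratic form of $P_{g_z}$. (Since $n>4$, functions vanishing near a given point are dense in $H^2(\Sn)$.)

On spherical harmonics of degree $m$, the operator
\[
P_{g_z}=\big(-\Delta_z+\nu(\nu+3)\big)\big(-\Delta_z+(\nu+1)(\nu+2)\big)
\]
has eigenvalue $\Lambda_m=\prod_{j=0}^3(m+\nu+j)$, and $\Lambda_1=pc$. Hence $A_z=\Delta^2-pcU_z^{p-1}$, as a self-adjoint operator on $\dot H^2$, is diagonal with eigenvalues $1-\Lambda_1/\Lambda_m$. Its kernel is spanned by the $n$ spatial derivatives of $U_z$ and by $\partial_\lambda U_z$.

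Let $\cH\subset\dot H^2$ consist of the functions invariant under $(y',y_n)\mapsto(-y',y_n)$. Both $A_z$ and $D_k$ preserve $\cH$. The kernel of $A_z$ in $\cH$ is $K_z=\operatorname{span}\{Z_1,Z_2\}$. Define $B_z:\cH\to\cH$ to be $0$ on $K_z$ and $A_z^{-1}$ on $K_z^\perp$. It depends continuously on $z$, and its norm depends only on $n$.

The bilinear form of $P_{e^h}-\Delta^2$ involves at most two derivatives of each argument. Its coefficients are $O(\|h\|_{C^4})$ and are supported in the unit ball. So its norm on $\dot H^2$ is at most $C(n)\|h\|_{C^4}$. By translation and scale invariance, the same bound holds for every $D_k$. We now fix $k_0$ so large that $\|B_z\|\,\|D_k\|\le\frac14$ for all $k$, and that Lemma~\ref{pos} applies to $g$.

\subsection*{Solving the equation}
We seek $z\in\Omega$ and $v\in\cH$ for which
\[
F:=P_{e^{h_k}}(U_z+v)-c(U_z+v)_+^p=A_zv+D_kv+D_kU_z-\cN_z(v)
\]
vanishes. Here $\cN_z(v)=c\big[(U_z+v)_+^p-U_z^p-pU_z^{p-1}v\big]$, and $F\in\cH$ by symmetry. Since $1<p<2$,
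\begin{equation}\label{NL}
|\cN_z(v)|\le CU_z^{p-2}v^2,\qquad
\|\cN_z(v)-\cN_z(w)\|_{L^q}\le C(\|v\|+\|w\|)^{p-1}\|v-w\| .
\end{equation}
So the map $v\mapsto B_z\big(\cN_z(v)-D_kv-D_kU_z\big)$ is $\frac12$-Lipschitz on a small fixed ball about $0$ in $\cH$. By Lemma~\ref{est}, it sends $0$ to an element of norm $o(t_k)$. For large $k$ it therefore has a unique fixed point $v=v_{k,z}$ in that ball. This fixed point is continuous in $z$ and satisfies
\[
\|v_{k,z}\|=o(t_k).
\]
For this $v$ we have $F\in K_z$. It remains to choose $z$ so that $F$ is orthogonal to $Z_1$ and $Z_2$. As $A_zZ_i=0$,
\[
\langle F,Z_i\rangle=\int Z_iD_kU_z+\int vD_kZ_i-\int Z_i\,\cN_z(v).
\]
The second term is $o(t_k^2)$ by Lemma~\ref{est}. Since $|Z_i|\le CU_z$, \eqref{NL} bounds the third by $C\int U_z^{p-1}v^2\le C\|v\|^2=o(t_k^2)$. Hence, by Lemma~\ref{est},
\[
t_k^{-2}\langle F,Z_i\rangle\to-\tfrac12c_1\,\partial_{z^i}G_f(z)\qquad\text{uniformly on }\Omega .
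\]
By Lemma~\ref{rect} and the Poincar\'e--Miranda theorem, for each large $k$ there is $z_k\in\Omega$ at which $F=0$.

Put $W_k=U_{z_k}+v_{k,z_k}$ and
\[
u_k(x)=U_{z_0}(x)^{-1}\,\eps_k^{-\nu}\,W_k\big((x-\xi_k)/\eps_k\big).
\]
By \eqref{cov}, $u_k\in H^2(\Sn)$ is a nonzero weak solution of $P_gu=cu_+^p$. By Lemma~\ref{pos}, it is smooth and positive. Multiplying every $u_k$ by $(c/\nu)^{1/(p-1)}$ gives (ii). This affects neither (iii) nor (iv), so we verify those for $u_k$ as defined.

\subsection*{Energy and blow-up}
Let $I_k(w)=\frac12\langle P_{e^{h_k}}w,w\rangle-\frac c{p+1}\int w_+^{p+1}$, and let
\[
\mathcal V_k=\int_{\R^n}W_k^{p+1}\,dy=\int_{\Sn}u_k^{p+1}\,dV_g .
\]
The equation gives $I_k(W_k)=\frac{2c}n\mathcal V_k$ and $\cE_g(u_k)=c\,\mathcal V_k^{4/n}$. The derivative of $I_k$ at $U_z$ is $D_kU_z$, which has norm $o(t_k)$, and the second derivative of $I_k$ is uniformly bounded on bounded sets. By Taylor's formula and Lemma~\ref{est},
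\[
\frac{2c}n\mathcal V_k=I_k(U_{z_k})+o(t_k^2)=\frac{2c}n|\Sn|-\frac{c_1}2t_k^2\,G_f(z_k)+o(t_k^2).
\]
Since $G_f$ is positive on the compact set $\Omega$, we have $\mathcal V_k<|\Sn|$ for large $k$, and $\mathcal V_k\to|\Sn|$. The sharp Sobolev inequality says that $P(\Sn)=c|\Sn|^{4/n}$. Discarding finitely many $k$, we obtain (iii).

If $g$ were conformally flat, even locally, then Kuiper's theorem and \eqref{cov} would give $\cE_g\ge P(\Sn)$, contrary to (iii). This proves (i).

Finally,
\[
\int_{|x-\xi_k|<\eps_k}u_k^{p+1}\,dV_g=\int_{|y|<1}U_{z_k}^{p+1}\,dy+o(1)
\]
stays bounded away from zero, while the volume of the ball $|x-\xi_k|<\eps_k$ tends to zero. This proves (iv) and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{B} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.

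\bibitem{BM} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.

\bibitem{FP} L. H. Ford and L. Parker, \emph{Quantized gravitational wave perturbations in Robertson--Walker universes}, Phys. Rev. D 16 (1977), 1601--1608.

\bibitem{GKW1} L. Gong, S. Kim and J. Wei, \emph{Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, arXiv:2502.14237.

\bibitem{GKW2} L. Gong, S. Kim and J. Wei, \emph{Noncompactness for the constant $Q_{2N}$-curvature problem}, arXiv:2610.07992.

\bibitem{GLM} L. Gong, Y. Y. Li and A. Matos, \emph{On the sharp vanishing order of the Weyl tensor at a blow-up point for the Yamabe equation in all dimensions}, arXiv:2611.33646.

\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

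\bibitem{K} N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949), 916--924.

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{WZ} J. Wei and C. Zhao, \emph{Non-compactness of the prescribed $Q$-curvature problem in large dimensions}, Calc. Var. Partial Differential Equations 46 (2013), 123--164.

\end{thebibliography}

\end{document}
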